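# Stable matter-wave solitons on a vortex line in a fully repulsive binary condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a vortex line in a uniform condensate binds a three-dimensional soliton of a second species, even if that species is nondipolar and all contact interactions are repulsive. The attraction comes from the deformation of the vortex core. We obtain two sharp thresholds for the self-repulsion of the second species. Below the first, a ground-state soliton exists for every number of atoms. Between the two, it exists above a critical number. From the second on, there is none. These solitons are orbitally stable for all times, also under perturbations that bend the vortex. Below the first threshold there are exact travelling solitons at every speed less than $1/\sqrt2$ times the speed of sound. The results include dipolar atoms, and attractive atoms up to an explicit number.

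## 1. Introduction

Bright solitons of a Bose-Einstein condensate (BEC) are usually made from attractive atoms in a waveguide [1]. The attraction binds the atoms along the guide, and the transverse trap is needed because a free three-dimensional (3D) soliton is unstable.

Adhikari [2] proposed the vortex core of another condensate as the waveguide. His simulations gave stable, mobile solitons, bound along the core by contact or dipolar attraction. He concluded that a nondipolar soliton requires an attractive intra-species interaction.

Several related structures are known from numerical and asymptotic work. These include vortices filled along their whole length [3], an impurity bubble captured by a vortex [4], and heavily doped vortices [5]. Closest to our subject, Ruban [6] simulated trapped immiscible mixtures and found long-lived bubbles on vortex lines, with radii much larger than the interface width. Rigorous orbital stability is known for the empty vortex in the plane [7]. We know of no existence or stability theorem for a soliton localized on a vortex line.

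Here we prove such theorems for the trapless Gross-Pitaevskii (GP) system of [2]. They show that the attraction required in [2] is unnecessary, and they determine how much repulsion a ground-state soliton can tolerate. Below the first threshold there is no minimum atom number, so the solitons extend far outside the bubble regime of [6]. The mechanism is related to the self-localization of impurities in a one-dimensional BEC [8].

The proofs build on the planar estimate of Gravejat, Pacherie and Smets [7] and on concentration-compactness [9]. The main difficulty is that the vortex has infinite energy and can bend and drift, so that no fixed vortex can serve as a reference state.

Section 2 presents the model, first in a cross-section of the vortex and then in 3D. Section 3 treats the formation, stability and motion of the soliton. Section 4 is a summary.

## 2. Mean-field model

The first species has mass $m_1$, scattering length $a_1>0$ and density $\bar n$ at infinity. The second has $N_2$ atoms of mass $\tau m_1$, scattering length $a_2$ and dipolar length $a_{\rm dd}\ge0$, polarized along $z$. The inter-species scattering length is $a_{12}>0$.

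We measure length in units of $\xi=(8\pi\bar na_1)^{-1/2}$ and time in units of $2m_1\xi^2/\hbar$. For wave functions $\sqrt{\bar n}\,e^{-it}\psi$ and $\sqrt{\tau\bar n}\,\phi$, the GP equations are

$$i\partial_t\psi=\left[-\Delta+|\psi|^2-1+g|\phi|^2\right]\psi,\tag{1}$$

$$i\tau\partial_t\phi=\left[-\Delta+g|\psi|^2+h|\phi|^2+d\,\mathcal K|\phi|^2\right]\phi.\tag{2}$$

Here $\mathcal K$ is the Fourier multiplier $p_z^2/|\mathbf p|^2$, and

$$g=\frac{(1+\tau)a_{12}}{2a_1},\quad h=\frac{\tau(a_2-a_{\rm dd})}{a_1},\quad d=\frac{3\tau a_{\rm dd}}{a_1},\quad N=\int|\phi|^2=\frac{8\pi a_1N_2}{\tau\xi}.\tag{3}$$

The speed of sound is $\sqrt2$. A fully repulsive nondipolar mixture has $h>0$ and $d=0$.

We write points as $(x,z)$, with polar coordinates $(r,\theta)$ for $x\in\mathbb R^2$. The $L^2$ norm is $\|\cdot\|$, and $c,C$ are positive constants that may change from line to line.

### 2.1. Two dimensions

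The empty vortex is $V=f(r)e^{i\theta}$. Its profile increases from 0 to 1, with $f'(0)>0$, and satisfies $1-f^2\sim r^{-2}$ and $f'=O(r^{-3})$ at infinity. For a planar field $\psi$ put $w=e^{-i\theta}\psi$ and

$$e(\psi)=|\nabla_x\psi|^2+\tfrac12(1-|\psi|^2)^2,\qquad X_R(\psi)=\int_{r>R}e(w)\,dx .$$

The fields of unit circulation form the set $\mathcal V=\{\psi\in H^1_{\rm loc}:X_1(\psi)<\infty\}$. Their energy relative to $V$ is

$$\mathcal E(\psi)=\lim_{R\to\infty}\mathcal E_R(\psi),\qquad \mathcal E_R(\psi)=\int_{r<R}[e(\psi)-e(V)]\,dx.\tag{4}$$

By the decay of $1-f^2$ and $f'$, the set $\mathcal V$ is the energy space of [7]. It carries the distance

$${\rm dist}(\psi,V)=\|\psi-V\|_*+\big\||\psi|^2-f^2\big\|,\qquad \|u\|_*^2=\int|\nabla(u\bar V)|^2+(1-f^2)|\nabla u|^2 .$$

The quantity $\|u\|_*^2$ controls $\int(1+r^2)^{-2}(|u|^2+|\nabla u|^2)$. We use two published results.

**(A)** [7, Propositions 1, 2 and Theorem 1] The limit (4) exists on $\mathcal V$ and is nonnegative. Both $\mathcal V$ and $\mathcal E$ are invariant under translations and constant phases, and $\mathcal V+H^1=\mathcal V$. The energy vanishes only on the orbit of $V$. If the infimum $\delta$ of ${\rm dist}(\cdot,V)$ over the orbit of $\psi$ is below a universal constant, then $\mathcal E(\psi)\ge c\delta^2$.

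**(B)** [10] A planar field whose energy $\int e$ cannot be lowered by a compactly supported change is a constant of modulus one, or is $V$ or $\bar V$ up to a translation and a phase.

We also use the splitting identity of [11], which follows by integration by parts. If $V\omega\in H^1$ and $\omega$ is real or radial, then

$$\mathcal E(V(1+\omega))=\int f^2|\nabla_x\omega|^2+\tfrac12f^4(1-|1+\omega|^2)^2.\tag{5}$$

The integrand of (4) has no sign, so we first control its tail. Fix a small universal $\epsilon_0>0$. We call $\psi$ *regular beyond* $R\ge2$ if $\int e(w)\le\epsilon_0$ on every unit disc centred in $r\ge R$.

**Lemma 1.** *If $\psi,\psi_0\in\mathcal V$ and $\psi_0$ is regular beyond $R$, then*

$$|\mathcal E(\psi)-\mathcal E_R(\psi)-X_R(\psi)|\le CR^{-1/2}\left[1+X_R(\psi)+X_R(\psi_0)+\|\psi-\psi_0\|^2\right].\tag{6}$$

*Proof.* Let $q(r)=\int_0^{2\pi}{\rm Im}(\bar w\partial_\theta w)\,d\theta$. Expanding $e(e^{i\theta}w)$ and using $e(V)=r^{-2}+O(r^{-4})$ gives

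$$\mathcal E-\mathcal E_R-X_R=2\int_R^\infty q\,\frac{dr}r+\int_{r>R}\frac{|w|^2-1}{r^2}\,dx+O(R^{-2}).$$

The second term is $O(X_R^{1/2}/R)$. Let $w_0,q_0$ refer to $\psi_0$. Since $q-q_0=\int{\rm Im}[(\bar w-\bar w_0)\partial_\theta(w+w_0)]\,d\theta$,

$$\int_R^\infty|q-q_0|\frac{dr}r\le R^{-1}\|\psi-\psi_0\|\left[X_R(\psi)^{1/2}+X_R(\psi_0)^{1/2}\right].$$

It remains to show that $|q_0|\le Cr^{1/2}b$, where $b(r)$ is the integral of $e(w_0)$ along the circle of radius $r$. If $b>\epsilon_0$, this follows from the Schwarz inequality, which gives $|q_0|\le C(r+b)^{1/2}b^{1/2}$.

To treat $b\le\epsilon_0$, let $\tilde w(y)$ be the mean of $w_0$ over the unit disc centred at $y$. It is continuous, and by the Poincaré inequality $|\tilde w|=1+O(\sqrt{\epsilon_0})$ for $|y|\ge R$. Its winding number is therefore the same on all circles of radius $r\ge R$.

On a circle with $b\le\epsilon_0$, the oscillation of $w_0$ on unit arcs is $O(\sqrt{\epsilon_0})$. The trace inequality then gives $|w_0-\tilde w|\le C\sqrt{\epsilon_0}$, so the two fields have the same winding number. This number is zero, because $\int b\,dr<\infty$ implies $rb(r)\to0$ along a sequence of radii. Hence $w_0=\rho e^{i\vartheta}$ with $\rho\ge1/2$ and periodic $\vartheta$, and

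$$|q_0|=\Big|\int(\rho^2-1)\partial_\theta\vartheta\,d\theta\Big|\le Cb.\qquad\square$$

Next we remove the assumption in (A) that $\psi$ is already close to the vortex.

**Lemma 2.** *There are universal $c,\delta_0,R_0>0$ such that every $\psi\in\mathcal V$, after a translation and a change of phase, satisfies $\mathcal E(\psi)\ge c\||\psi|^2-f^2\|^2$. If $\mathcal E(\psi)\le\delta_0$, then in addition $\mathcal E(\psi)\ge c\,{\rm dist}(\psi,V)^2$, the field is regular beyond $R_0$, and $X_{R_0}(\psi)\le1$.*

*Proof.* Let $\Pi(\psi)=\frac12\int(1-|\psi|^2)^2$. For every $\alpha>0$,

$$0\le\mathcal E(\psi(\cdot/\alpha))=\mathcal E(\psi)+(\alpha^2-1)\Pi-2\pi\ln\alpha .$$

Optimizing over $\alpha$ gives

$$\mathcal E(\psi)\ge\Pi-\pi-\pi\ln(\Pi/\pi).\tag{7}$$

In particular $\Pi(V)=\pi$.

Suppose $\mathcal E(\psi_k)\to0$, so that $\Pi(\psi_k)\to\pi$. By (A), a compactly supported change lowers the energy of $\psi_k$ by at most $\mathcal E(\psi_k)$. For a cutoff $0\le\zeta\le1$, comparison with $(1-\zeta^2)\psi_k$ gives $\int\zeta^2|\nabla\psi_k|^2\le C$, uniformly in the position of $\zeta$. Any sequence of translates thus has a subsequence with a weak limit $\Psi$ in $H^1_{\rm loc}$.

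Let $\Psi'$ differ from $\Psi$ only where $\zeta=1$. Comparison with $(1-\zeta^2)\psi_k+\zeta^2\Psi'$ and convexity give

$$\limsup\int\zeta^2|\nabla\psi_k|^2\le\int\zeta^2|\nabla\Psi'|^2+\Pi(\Psi')-\Pi(\Psi).$$

So the convergence is strong in $H^1_{\rm loc}$, and (B) applies to $\Psi$.

If some such limit is nonconstant, we pass to that subsequence and put its zero at the origin. It uses up all of $\Pi=\pi$. Whether or not this happens, every limit along centres tending to infinity is then constant. Hence, for large $k$, the $\psi_k$ are regular beyond a common radius.

Let $\Psi$ now be the limit about the origin. Lemma 1 with $\psi=\psi_0=\psi_k$ gives, for large $R$,

$$\tfrac12\limsup X_R(\psi_k)\le-\mathcal E_R(\Psi)+CR^{-1/2}.$$

Thus $X_R(\Psi)<\infty$. This excludes constants and $\bar V$, so $\Psi=V$ up to a phase. The right side then tends to zero as $R\to\infty$. Together with local strong convergence, this gives ${\rm dist}(\psi_k,V)\to0$ after adjusting the phase.

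Therefore the estimate in (A) applies whenever $\mathcal E\le\delta_0$, for small $\delta_0$. The other claims in that case follow from $X_R(\psi)\le C[{\rm dist}(\psi,V)^2+R^{-2}]$. If $\mathcal E>\delta_0$, then (7) gives $\||\psi|^2-f^2\|^2\le4\Pi+4\pi\le C\mathcal E$. $\square$

We now add the second species. An attractive well in the plane always binds, so $-\Delta_x+gf^2$ has a simple isolated lowest eigenvalue $\lambda\in(0,g)$. Let $\chi(r)>0$ be its normalized eigenfunction. Radial deformations of the core are governed by

$$L=-\Delta_x+r^{-2}-1+3f^2$$

acting on radial functions. Let $v_c^2$ be the bottom of its spectrum.

**Lemma 3.** *One has $\lambda\ge\sqrt{g+1/4}-1/2$ and $v_c\ge1$.*

*Proof.* Put $\varrho=\sqrt{r^2+4}$ and $f_0=r/\varrho$. Then

$$\Delta_xf_0-f_0/r^2+(1-f_0^2)f_0=3r^3/\varrho^5\ge0,$$

so $y=f_0/f$ satisfies $(rf^2y')'\ge rf^4y(y^2-1)$. This excludes a maximum with $y>1$. Since $y\to1$ at infinity, $f\ge f_0$.

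Let $\Delta_\nu$ be the Laplacian in $\nu\ge2$ dimensions, and let $\Phi=e^{-\kappa\varrho}$ with $\kappa>0$. Since $(\nu-1)\varrho+4/\varrho\ge2\nu$,

$$-\frac{\Delta_\nu\Phi}\Phi=-\kappa^2f_0^2+\kappa\Big(\frac{\nu-1}\varrho+\frac4{\varrho^3}\Big)\ge-\kappa^2f_0^2+\frac{\kappa\nu}2(1-f_0^2).$$

A positive supersolution bounds the spectrum from below, so

$$-\Delta_\nu+(\kappa^2+\kappa\nu/2)f^2\ge\kappa\nu/2 .$$

For $\lambda$, take $\nu=2$ and $\kappa^2+\kappa=g$. For $L$, take $\nu=4$ and $\kappa=1$, since division by $r$ turns the radial operator $-\Delta_x+r^{-2}$ into $-\Delta_4$. $\square$

The energy of a filled cross-section, measured from $\lambda$ per atom, is

$$W(\psi,\phi)=\mathcal E(\psi)+\int\Big[|\nabla_x\phi|^2+(g|\psi|^2-\lambda)|\phi|^2+\frac h2|\phi|^4\Big]dx.\tag{8}$$

Let $s=L^{-1}(f\chi^2)$, which is bounded and decays exponentially together with its derivative. The two thresholds, both functions of $g$ alone, are

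$$h_c=\frac{2g^2\int f\chi^2s}{\int\chi^4}>0,\qquad h_*=\inf\{h:\ W\ge0\text{ on }\mathcal V\times H^1(\mathbb R^2)\}.\tag{9}$$

We set $\Gamma=(h_c-h)\int\chi^4$. The next lemma identifies $\Gamma$ as the net attraction along the core.

**Lemma 4.**

*(i) As $n\to0$, the infimum of $W$ over pairs with $\|\phi\|^2=n$ is $-\frac12\Gamma n^2+o(n^2)$.*

*(ii) One has $\max(h_c,\lambda^2)\le h_*<\infty$.*

*(iii) If $h<h_*$, there is a pair with $W<0$ and $\psi-V\in H^1$.*

*Proof.* With $\eta=|\psi|^2-f^2$,

$$W=\mathcal E+\langle\phi,(-\Delta_x+gf^2-\lambda)\phi\rangle+g\int\eta|\phi|^2+\frac h2\int|\phi|^4.\tag{10}$$

(i) For the pair

$$\psi=(f-gns)e^{i\theta},\qquad\phi=\sqrt n\,\chi,\tag{11}$$

the second term of (10) vanishes. The first and third are $g^2n^2\int f\chi^2s$ and $-2g^2n^2\int f\chi^2s$, up to $O(n^3)$. This proves the upper bound.

For the lower bound, take any pairs with $n\to0$ and $W\le Cn^2$, normalized as in Lemma 2. From (8) and $\int|\phi|^4\le n\|\nabla\phi\|^2$ we get $\mathcal E+\|\nabla\phi\|^2=O(n)$ and $\int|\phi|^4=O(n^2)$. The third term of (10) is then $O(n\mathcal E^{1/2})$, so the first two are $O(n^2)$.

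It follows that $\phi/\sqrt n\to\chi$ in $H^1$, up to a phase. By Lemma 2, along a subsequence, $(\psi-V)/n\rightharpoonup U$ in the norm $\|\cdot\|_*$ and $\eta/n\rightharpoonup2{\rm Re}(\bar VU)$ in $L^2$.

The Hessian of the vortex energy is

$$\mathcal B(U,Z)=\int{\rm Re}\left[\nabla\bar U\cdot\nabla Z-(1-f^2)\bar UZ\right]+2\,{\rm Re}(\bar VU)\,{\rm Re}(\bar VZ).$$

For $Z\in C_c^\infty$, positivity of $\mathcal E$ gives

$$\mathcal E(\psi)\ge\mathcal E(\psi)-\mathcal E(\psi+nZ)=-n^2[2\mathcal B(U,Z)+\mathcal B(Z,Z)]+o(n^2).$$

After taking $n\to0$, let $Z$ tend to $gse^{i\theta}$, as the decay of $s$ permits. Then $\mathcal B(U,Z)=g\int\chi^2{\rm Re}(\bar VU)$ and $\mathcal B(Z,Z)=\frac12h_c\int\chi^4$. The terms containing $U$ cancel in (10), leaving $\liminf W/n^2\ge-\Gamma/2$.

(ii) Part (i) gives $h_*\ge h_c$. Lemma 2 and (10) give $W\ge(h/2-g^2/4c)\int|\phi|^4$, so $h_*<\infty$.

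Next take $\psi=0$ for $r<R$ and $\psi=V$ for $r>R+1$. Take $\phi=\lambda^{-1/2}$ for $r<R-1$ and $\phi=0$ for $r>R$. Interpolate with linear cutoffs. By (5),

$$W\le\tfrac\pi2R^2(h/\lambda^2-1)+O(R),$$

so $h_*\ge\lambda^2$.

(iii) Take a pair with $W<0$, and radii $R_j\to\infty$ with $R_jb(R_j)\to0$, where $b$ is defined from $\psi$ as in Lemma 1. On these circles $w=\rho e^{i\vartheta}$ with periodic $\vartheta$. Over $R_j<r<2R_j$, interpolate $\rho$ linearly to 1 and $\vartheta$ to its mean, and keep $w$ constant further out.

The new fields satisfy $X_{R_j}(\psi_j)\le CR_jb(R_j)\to0$. Lemma 1 gives $\mathcal E(\psi_j)\to\mathcal E(\psi)$, and $|\psi_j|^2-|\psi|^2\to0$ in $L^2$. Hence $W<0$ for large $j$, and $\psi_j\in V+H^1$ after a change of phase. $\square$

### 2.2. Three dimensions

A *state* is a pair $\psi\in H^1_{\rm loc}(\mathbb R^3)$, $\phi\in H^1(\mathbb R^3)$ such that almost every cross-section $\psi(\cdot,z)$ lies in $\mathcal V$ and

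$$F(\psi)=\|\partial_z\psi\|^2+\int\mathcal E(\psi)\,dz<\infty .$$

No symmetry is imposed, and the vortex may bend. The energy, less $\lambda\|\phi\|^2$, is

$$H=\|\partial_z\psi\|^2+\|\partial_z\phi\|^2+\int W\,dz+D(\phi),\qquad D(\phi)=\frac d2\int|\phi|^2\mathcal K|\phi|^2\ge0.\tag{12}$$

It is finite by Lemma 2.

For $h<0$ we must exclude collapse. Let $N_Q=\|Q\|^2\approx18.9$, where $Q$ is the positive decaying solution of $-\Delta Q+Q=Q^3$ in 3D. Throughout we assume

$$\beta:=\frac{2\max(-h,0)\,N\sqrt\lambda}{3N_Q}<\frac23.\tag{13}$$

This is no restriction if $h\ge0$. As in work on partially trapped condensates [12], we define a *ground state* as a minimizer for

$$J(N)=\inf\{H:\ \|\phi\|^2=N,\ \|\nabla\phi\|^2\le3\lambda N\}.\tag{14}$$

Taking $\psi=V$ and $\phi=\chi(r)A(z)$ with ever wider $A$ shows that $J(N)\le0$.

The sharp Gagliardo-Nirenberg inequality [13] reads $\int|\phi|^4\le4(3\sqrt3N_Q)^{-1}\|\phi\|\|\nabla\phi\|^3$. For states with $\|\phi\|^2\le N$ and $\|\nabla\phi\|^2\le3\lambda N$ it gives

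$$H\ge F+(1-\beta)\|\nabla\phi\|^2-\lambda\|\phi\|^2.\tag{15}$$

So $H\le0$ and $\phi\ne0$ imply $\|\nabla\phi\|^2<3\lambda\|\phi\|^2$, and the gradient bound in (14) is never active at a minimizer. For $h\ge0$, (15) holds for all states, and ground states are absolute minimizers at fixed $N$.

Now stretch both fields along $z$ by a factor $\alpha\ge1$. This multiplies $\|\phi\|^2$ and $\int W\,dz$ by $\alpha$. It multiplies $D$ by at most $\alpha$, since the multiplier becomes $p_z^2/(\alpha^2|p_x|^2+p_z^2)$. The new energy therefore satisfies

$$H_\alpha\le\alpha H-(\alpha-\alpha^{-1})\|\partial_z\phi\|^2.\tag{16}$$

Consequently every state with $\|\phi\|^2\le N$ and $\|\nabla\phi\|^2\le3\lambda N$ obeys

$$H\ge\frac{\|\phi\|^2}NJ(N),\quad\text{strictly if }0<\|\phi\|^2<N.\tag{17}$$

This is clear if $H>0$ or $\phi=0$. Otherwise take $\alpha=N/\|\phi\|^2$ in (16); the stretched state is admissible in (14) by (15).

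## 3. Analytic results in three dimensions

In all three theorems $g>0$, $d\ge0$ and $\tau>0$ are arbitrary.

**Theorem 1 (formation).**

*(a) If $h<h_c$, then $J(N)<0$ and a ground state exists for every $N>0$ satisfying (13). As $N\to0$, $J(N)=-\Gamma^2N^3/48+o(N^3)$.*

*(b) If $h_c\le h<h_*$, there is a finite $N_*\ge0$ such that $J(N)<0$ and a ground state exists for $N>N_*$, while none exists for $N<N_*$. If $h>h_c$, then $N_*>0$.*

*(c) If $h\ge h_*$, there is no ground state for any $N>0$.*

*Each ground state gives a smooth stationary solution of (1), (2), with $|\psi|\le1$ and, up to a phase, $\phi>0$.*

**Theorem 2 (stability).** *Let $J(N)<0$, let $(\psi_*,\phi_*)$ be a ground state, and let $\epsilon>0$. If the initial data differ from $(\psi_*,\phi_*)$ by a sufficiently small element of $H^1\times H^1$, then the solution exists for all times. For every $t$ there is a ground state $(\psi',\phi')$ with $\|\phi'\|^2=N$ such that*

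$$\|\phi(t)-\phi'\|_{H^1}+\|\psi(t)-\psi'\|_{H^1(B)}+\|\partial_z\psi(t)-\partial_z\psi'\|+\int|\mathcal E(\psi(t))-\mathcal E(\psi')|\,dz<\epsilon .$$

*Here $B$ is a ball of radius at least $1/\epsilon$ outside which $\int|\phi'|^2<\epsilon$.*

**Theorem 3 (motion).** *Let $h<h_c$ and $|v|<v_c$; in particular, any $|v|<1$ is allowed. For every sufficiently small $N$, equations (1), (2) have a solution*

$$\psi=V(x)[1+\omega(r,z-vt)],\qquad\phi=\varphi(r,z-vt)\,e^{i(\tau vz/2-\Omega t)}.$$

*Here $\varphi\in H^1(\mathbb R^3)$ is real with $0<\|\varphi\|^2\le N$, $\omega\in L^6(r>1)$, and both $f\nabla\omega$ and $|\psi|^2-f^2$ lie in $L^2(\mathbb R^3)$.*

Since $h_c>0$, fully repulsive nondipolar solitons exist for every $a_{12}>0$, provided $a_2>0$ is small enough. Lemmas 3 and 4 also give the explicit bound

$$h_*\ge g+\tfrac12-\sqrt{g+\tfrac14}.$$

Take $a_1=a_{12}=120a_0$ as in [2], with $a_0$ the Bohr radius. For sufficiently many atoms, stable solitons then exist in ${}^{87}$Rb-${}^{85}$Rb for $0\le a_2\le46a_0$, and in ${}^{87}$Rb-${}^{164}$Dy for $0\le a_2-a_{\rm dd}\le40a_0$. In both ranges the direct interaction energy of the soliton atoms is nonnegative for every density profile.

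For attractive ${}^{85}$Rb with $a_2=-80a_0$ and $\bar n=4\times10^{11}\,{\rm cm}^{-3}$, condition (13) holds for at least 700 atoms. We do not claim that it covers the 1000 atoms simulated in [2].

### 3.1. Formation of the soliton

The main step is to show that a minimizing sequence cannot spread along the vortex, split into pieces, or leave the vortex.

**Proposition.** *If $J(N)<0$, every minimizing sequence for (14) has a subsequence that, after translations, converges to a ground state $(\psi,\phi)$. The convergence holds for $\phi_k$ in $H^1$, for $\psi_k$ in $H^1_{\rm loc}$, for $\partial_z\psi_k$ in $L^2$, and for $\mathcal E(\psi_k)$ in $L^1(dz)$.*

*Proof.* Put $\gamma=-J(N)/N>0$ and $G=H+\gamma\|\phi\|^2$. Then $G(\psi_k,\phi_k)\to0$, and $G\ge0$ on the states covered by (17). By (15), $F(\psi_k)\le\lambda N$ for large $k$, and $\limsup\|\nabla\phi_k\|^2<3\lambda N$.

*Step 1: finitely many slabs.* Let $n_k(z)=\int|\phi_k|^2dx$. By Lemma 4(i), there is $n_1>0$ such that $W+\gamma n_k\ge\gamma n_k/2$ wherever $n_k\le n_1$. The set $\{n_k>n_1\}$ is nonempty for large $k$, since otherwise $G\ge\gamma N/2$. It is covered by a bounded number of unit intervals, because $\sqrt{n_k}$ is bounded in $H^1(\mathbb R)$.

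Along a subsequence, this set lies within a bounded distance of finitely many points $z_k^j$ whose mutual distances diverge. Since $\int\mathcal E(\psi_k)\,dz\le\lambda N$, we can move each point by a bounded amount so that its cross-section has $\mathcal E\le\delta_0$. Lemma 2 assigns a centre to that cross-section.

*Step 2: limits in each slab.* Fix $j$ and put the origin at this centre. Then

$$\|\psi_k(\cdot,z)-\psi_k(\cdot,0)\|^2\le\lambda N|z|,$$

so Lemma 1 applies to each cross-section with $\psi_0=\psi_k(\cdot,0)$. At one fixed large $R$ it shows that $\psi_k$ is bounded in $H^1_{\rm loc}$, and that $\int_IX_R(\psi_k)\,dz$ is bounded for bounded intervals $I$. For larger $R$ it then gives, uniformly in $k$,

$$\int_I\mathcal E(\psi_k)\,dz=\int_I[\mathcal E_R(\psi_k)+X_R(\psi_k)]\,dz+O_I(R^{-1/2}).\tag{18}$$

Let $(\psi^j,\phi^j)$ be a local weak limit. The bounds just used, and the regularity of the reference cross-section, pass to weak limits. So the cross-sections of $\psi^j$ lie in $\mathcal V$, and (18) holds for $\psi^j$. Lower semicontinuity on $r<R$ gives

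$$\liminf_{R\to\infty}\liminf_{k\to\infty}\int_I\mathcal E_R(\psi_k)\,dz\ge\int_I\mathcal E(\psi^j)\,dz\ge0.\tag{19}$$

In particular $\int\mathcal E\,dz$ is lower semicontinuous, and $(\psi^j,\phi^j)$ is a state covered by (17).

*Step 3: splitting the energy.* Below, $o(1)$ refers to the limits $k\to\infty$, $R\to\infty$, $\ell\to\infty$, taken in this order. Divide each slab $|z|<2\ell$ into three parts:

- the core, $r<R$ and $|z|<\ell$;
- the exterior, $r>2R$ and $|z|<\ell$;
- the remaining buffer.

We claim that the integral of $|\nabla\phi_k|^2+|\phi_k|^2$ over the buffer is $o(1)$, and so is that of $e(w_k)+|\partial_z\psi_k|^2$ over its part $r>R$. Indeed, $\mathcal E(\psi_k)\,dz$ and the $z$-marginal of $|\partial_z\psi_k|^2+|\nabla\phi_k|^2+|\phi_k|^2$ have finite vague limits along a subsequence. Their mass in $\ell<|z|<2\ell$ is therefore $o(1)$. By (18) and (19), the same holds for $X_R(\psi_k)\,dz$. For $R<r<2R$ the same argument applies, since the densities have bounded integrals over each slab outside a fixed cylinder. By interpolation, $\phi_k$ is also small in $L^4$ on the buffer.

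Choose a cutoff $0\le\zeta\le1$ with $|\nabla\zeta|\le1$, equal to 1 on the exterior and supported in $r\ge R$, $|z|\le2\ell$. Define a vortex-free pair by

$$\rho^j=1-\zeta(1-|\psi_k|)_+,\qquad\tilde\phi^j=\zeta\phi_k .$$

The analogue of $G$ for such pairs is

$$G_0(\rho,\phi)=D(\phi)+\int|\nabla\rho|^2+\tfrac12(1-\rho^2)^2+|\nabla\phi|^2+(g\rho^2-\lambda+\gamma)|\phi|^2+\tfrac h2|\phi|^4 .$$

Let $\Sigma$ be the complement of the slabs. The cores, the exteriors and $\Sigma$ are far from one another. The operator $\mathcal K$ is bounded on $L^2$ and its kernel decays as the inverse cube of distance, so all cross terms and buffer terms in $D$ are $o(1)$.

We use Step 1 on $\Sigma$, and (18), (19) in the slabs. On the exteriors we use $|\nabla|\psi_k||\le|\nabla w_k|$ and $\rho^j\le|\psi_k|$. The result is

$$G(\psi_k,\phi_k)\ge\sum_j\left[G(\psi^j,\phi^j)+G_0(\rho^j,\tilde\phi^j)\right]+\frac\gamma2\int_\Sigma|\phi_k|^2-o(1),\tag{20}$$

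$$N=\sum_j\left[\|\phi^j\|^2+\|\tilde\phi^j\|^2\right]+\int_\Sigma|\phi_k|^2+o(1).\tag{21}$$

*Step 4: no atoms leave the vortex.* Write $(\rho,\phi)=(\rho^j,\tilde\phi^j)$. Then $\|\phi\|^2\le N$, and eventually $\|\nabla\phi\|^2\le3\lambda N$. Insert a straight vortex $V_y=V(\cdot-y)$ at any $y\in\mathbb R^2$. By (5),

$$G_0(\rho,\phi)\ge G(V_y\rho,\phi)+\int(1-|V_y|^2)\left[\tfrac12(1-\rho^2)^2+g\rho^2|\phi|^2\right].$$

The first term on the right is nonnegative by (17). Hence every term in (20) is nonnegative, and so each is $o(1)$.

Since $y$ is arbitrary, $1-\rho^2$ and $\rho\phi$ are $o(1)$ in $L^2(K)$, uniformly over unit cubes $K$. Thus

$$\int(1-\rho^2)|\phi|^2\le C\sup_K\|1-\rho^2\|_{L^2(K)}\|\phi\|_{H^1}^2=o(1),$$

and $\sup_K\int_K|\phi|^2=o(1)$. Lions' vanishing lemma [9] gives $\int|\phi|^4=o(1)$. It follows that $G_0\ge(g-\lambda)\|\phi\|^2-o(1)$. As $\lambda<g$, we obtain $\|\tilde\phi^j\|=o(1)$.

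*Step 5: convergence.* Equations (20) and (21) now give $G(\psi^j,\phi^j)=0$ for all $j$, and $\sum_j\|\phi^j\|^2=N$. By the strict inequality in (17), a single limit carries all of $N$. It is a ground state $(\psi,\phi)$.

Hence $\phi_k\to\phi$ in $L^2$ and $L^4$, and $D(\phi_k)\to D(\phi)$. The remaining terms of $H$ are $\|\nabla\phi\|^2$, $\|\partial_z\psi\|^2$, $\int\mathcal E\,dz$ and $g\int|\psi\phi|^2$. Each is lower semicontinuous and their sum converges, so each converges. This proves the claims for $\phi_k$ and $\partial_z\psi_k$.

A loss of transverse gradient energy on a bounded set would add a fixed positive amount to the right side of (19), contradicting the convergence of $\int\mathcal E\,dz$. So $\psi_k\to\psi$ in $H^1_{\rm loc}$. By (6), along a subsequence, $\liminf\mathcal E(\psi_k)\ge\mathcal E(\psi)$ for almost every $z$. These functions are nonnegative and their integrals converge, so they converge in $L^1$. $\square$

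*Proof of Theorem 1.* Put $A(z)^2=\int|\phi|^2dx$. On the set in (14), $A^2\le\|\phi\|\|\partial_z\phi\|\le\sqrt{3\lambda}\,N$. Lemma 4(i) therefore gives, as $N\to0$,

$$H\ge\int\left[A'^2-\tfrac12(\Gamma+o(1))A^4\right]dz.\tag{22}$$

(a) For $\Gamma>0$, the functional $\int(A'^2-\frac12\Gamma A^4)$ at $\int A^2=N$ has the minimum $-\Gamma^2N^3/48$. It is attained at

$$A=\sqrt{N\kappa/2}\ {\rm sech}\,\kappa z,\qquad\kappa=\Gamma N/4 .$$

This gives the lower bound on $J$. For the upper bound, use (11) with $n=A(z)^2$. Then $\|\partial_z\psi\|^2=O(N^5)$. Also $D=o(N^3)$, by dominated convergence after rescaling $p_z$ by $\kappa$. This proves the expansion of $J$. By (17), $J(N)<0$ for every $N$ satisfying (13), and the Proposition applies.

(b) Use the pair from Lemma 4(iii) on $|z|<\ell$, and interpolate linearly to $(V,0)$ over unit length at both ends. The ends cost an amount independent of $\ell$, so $H<0$ for large $\ell$. By (16), $\{N:J(N)<0\}$ is a half-line; let $N_*$ be its infimum. The Proposition applies for $N>N_*$.

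A minimizer at $N<N_*$ would have $H=0$. By (16) this would make $J$ negative at all larger norms, a contradiction. If $h>h_c$, then $\Gamma<0$, and (22) gives $N_*>0$.

(c) Here $W\ge0$, so every state with $\phi\ne0$ has $H\ge\|\partial_z\phi\|^2>0\ge J(N)$.

Finally, replacing $\psi$ by $\psi/\max(1,|\psi|)$ lowers the energy unless $|\psi|\le1$. Replacing $\phi$ by $|\phi|$ does not raise it. The Euler-Lagrange equations are the stationary forms of (1), (2). Elliptic regularity and the strong maximum principle give the remaining claims. $\square$

### 3.2. Stability

*Proof of Theorem 2.* Take $\phi_*>0$. The field $\psi_*$ has bounded derivatives, and differentiating its equation in $z$ gives $\partial_z\psi_*\in H^2$. Write $\psi=\psi_*+u$ with $u\in H^1(\mathbb R^3)$, and let $\eta=|\psi|^2-|\psi_*|^2$.

Integrate the terms of $F$ linear in $u$ by parts, first in each plane and then in $z$. The planar boundary terms vanish along a sequence of radii, because $u$ and $\partial_r\psi_*$ lie in $L^2(\mathbb R^2)$ for almost every $z$. We obtain

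$$F(\psi)=F(\psi_*)+\int|\nabla u|^2-(1-|\psi_*|^2)|u|^2+\tfrac12\eta^2-2g\phi_*^2\,{\rm Re}(\bar\psi_*u).\tag{23}$$

Thus $H$ is a smooth functional of $(u,\phi)\in H^1\times H^1$. Equation (1) becomes

$$i\partial_tu=(-\Delta+|\psi|^2-1+g|\phi|^2)u+(\eta+g|\phi|^2-g\phi_*^2)\psi_* .$$

Together with (2), this is a Schrödinger system with at most cubic terms, smooth bounded coefficients and an $H^1$ source. The operator $\mathcal K$ is bounded on $L^p$ for $1<p<\infty$. The standard energy-subcritical theory [14] gives a unique local solution that conserves $H$ and $\|\phi\|$. It continues as long as its $H^1$ norm stays bounded.

For data near the ground state, put $N'=\|\phi(0)\|^2$. Then $N'$ satisfies (13), $H<0$, and $\|\nabla\phi(0)\|^2<3\lambda N'$. By (15) and continuity, $\|\nabla\phi(t)\|^2$ never reaches $3\lambda N'$, and $F\le\lambda N'$.

We bound $u$ as in [15]. Equation (23) gives $\|\nabla u\|^2+\|\eta\|^2\le C(1+\|u\|^2)$. The equation for $u$ then gives

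$$\Big|\frac{d}{dt}\|u\|^2\Big|\le2\|u\|(\|\eta\|+C)\le C(1+\|u\|^2).$$

So the solution is global.

Suppose the stability estimate fails at times $t_k$, for data tending to $(\psi_*,\phi_*)$. Multiply $\phi_k(t_k)$ by a factor tending to 1 so that its squared norm is $N$. The resulting states form a minimizing sequence for (14), and the Proposition gives a contradiction. $\square$

### 3.3. Motion along the vortex

The background condensate selects a rest frame, so a Galilean boost does not produce a soliton moving through it. We use a variational principle with a momentum term instead.

Consider $\psi=(f+u)e^{i\theta}$, where $u=u_1+iu_2=f\omega$ depends only on $(r,z)$ and $ue^{i\theta}\in H^1(\mathbb R^3)$. The axial momentum is $P=2\int u_1\partial_zu_2$. By (5),

$$F=\int f^2|\nabla\omega|^2+\tfrac12\eta^2,\qquad\eta=|\psi|^2-f^2 .$$

**Lemma 5.** *If $F\le1$, then $v_c|P|\le F+CF^{4/3}$.*

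*Proof.* By density, assume that $u$ is smooth with compact support away from the axis. Put $\sigma=|f+u|-f$. Then

$$F\ge\|\partial_zu\|^2+\int f^2|\nabla_x(\sigma/f)|^2+\tfrac12\sigma^2(2f+\sigma)^2,$$

$$\langle\sigma,L\sigma\rangle=\int f^2|\nabla_x(\sigma/f)|^2+2f^2\sigma^2 .$$

Since $2f+\sigma\ge f$, we have $\langle\sigma,L\sigma\rangle\le4F$. With $L\ge1$ and $|\partial_z\sigma|\le|\partial_zu|$, this gives $\|\sigma\|_{H^1}^2\le CF$. Expanding the square and bounding the cubic term by the Sobolev inequality yields

$$\|\partial_zu\|^2+v_c^2\|\sigma\|^2\le F+CF^{3/2}.\tag{24}$$

Define $Y$ by $u_1=\sigma-Y-\big(\sqrt{f^2+u_2^2}-f\big)$. The last bracket times $\partial_zu_2$ is a total $z$-derivative, so

$$|P|\le2(\|\sigma\|+\|Y\|)\|\partial_zu\|.\tag{25}$$

Explicitly, $Y/f=|1+\omega|-{\rm Re}\,\omega-|1+i\,{\rm Im}\,\omega|$. Taylor expansion gives $Y^2\le Cf^2\min(|\omega|^2,|\omega|^6)$. On $r>1$, the Sobolev inequality outside a cylinder gives $\int_{r>1}|\omega|^6\le CF^3$.

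Divide $r<2$ into cells $S_j$ of unit height, and let $c_j$ be the mean of $\omega$ over $S_j\cap\{r>1\}$. Then $\sum|c_j|^6\le CF^3$. On a cell, $f^2r\,dr\,dz$ is comparable to the five-dimensional volume element $r^3dr\,dz$. The Sobolev-Poincaré inequality in five dimensions gives

$$\sum_j\int_{S_j}f^2|\omega-c_j|^{10/3}\le CF^{5/3}.$$

Since $\min(|\omega|^2,|\omega|^6)\le C(|c_j|^6+|\omega-c_j|^{10/3})$, we get $\|Y\|^2\le CF^{5/3}$. Inserting this and (24) into (25) proves the lemma. $\square$

*Proof of Theorem 3.* By Lemma 5 there are $\epsilon,M>0$ such that $F-vP\ge\epsilon F$ whenever $F\le M$. Consider $H-vP$ on the closed set of axisymmetric pairs $(u,\varphi)$ with real $\varphi$ and

$$F\le M,\qquad\|\varphi\|^2=N,\qquad\|\nabla\varphi\|^2\le3\lambda N .$$

The trial state in Theorem 1(a) has $P=0$, so the infimum is negative for small $N$. As in (15),

$$H-vP\ge\epsilon F+(1-\beta)\|\nabla\varphi\|^2-\lambda N .$$

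If $\lambda N<\epsilon M$, both inequality constraints are therefore strict wherever $H-vP<0$. Ekeland's principle [16] gives a minimizing sequence that satisfies

$$-iv\partial_z\psi=[-\Delta+|\psi|^2-1+g\varphi^2]\psi,\qquad\mu\varphi=[-\Delta+g|\psi|^2+h\varphi^2+d\,\mathcal K\varphi^2]\varphi\tag{26}$$

up to errors tending to zero in $H^{-1}$. Testing the second equation with $\varphi_k$ shows that the multipliers $\mu_k$ are bounded.

By (10),

$$H-vP\ge\frac\epsilon2\|\eta\|^2+g\int\eta\varphi^2+\frac h2\int\varphi^4\ge-C\int\varphi^4 .$$

So $\int\varphi_k^4$ stays away from zero. By the vanishing lemma, some unit cube carries a fixed amount of $\int\varphi_k^2$. Axisymmetry and $\|\varphi_k\|^2=N$ keep this cube within a bounded distance of the axis. After translations in $z$, the weak limit $\varphi$ is therefore nonzero.

The bounds on $f\nabla\omega_k$ in $L^2$ and on $\omega_k$ in $L^6(r>1)$, with Hardy's inequality near the axis, bound $\psi_k$ in $H^1_{\rm loc}$. Local compactness, and the weak convergence of $\mathcal K\varphi_k^2$ in $L^2$, allow us to pass to the limit in (26). The stated bounds survive by lower semicontinuity. Setting $\tau\Omega=\mu+\tau^2v^2/4$ gives the required solution of (1), (2). $\square$

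## 4. Summary

We proved that a vortex line in a uniform BEC supports a 3D soliton without any direct attraction between atoms. The atoms widen the core, and this produces a net attraction along the line whenever $h<h_c$. For $h\ge0$, ground states exist at every atom number below $h_c$, only above a critical number between $h_c$ and $h_*$, and not at all from $h_*$ on. A dipole moment along the vortex shifts both thresholds in $a_2$ by exactly $a_{\rm dd}$.

The set of these ground states is stable for all times under small $H^1$ perturbations of both species, with no symmetry assumed. For $h<h_c$, exact travelling solitons exist at every speed below $v_c$, which is at least $1/\sqrt2$ times the speed of sound.

We have not determined the exact value of $h_*$, the endpoint $N=N_*$, or whether the ground state is unique. The nonexistence statements concern ground states and do not exclude other stationary solutions. The stability of the travelling solitons, and the quasi-elastic collisions seen in [2], remain to be proved.
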